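\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Energy density growth for regular polygons]{Sharp growth of the energy density for the binormal flow of a regular polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega proved that, under the binormal flow, two corners of a polygonal line produce a logarithmic growth of the Fourier transform of $T_x$, the derivative of the tangent vector. They left open the case of a regular polygon, where de la Hoz and Vega had observed numerically a growth like $\log q$ at rational times with denominator $q$. We prove this law for every regular polygon, with its exact constant. We also show that the growth takes place near every rational time, and we compute its rate. Finally, we prove that at an irrational time the Fourier coefficients of $T_x$ are bounded if and only if the normalized time is a Brjuno number.
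\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transfer of energy to high frequencies in a closed vortex filament. The filament is an arclength parametrized curve moved by the binormal flow $\chi_t=\chi_x\times\chi_{xx}$. Its tangent vector $T=\chi_x$ then solves the Schr\"odinger map equation
\begin{equation}\label{SM}
T_t=(T\times T_x)_x,\qquad |T|=1.
\end{equation}
Smooth solutions conserve $\int|T_x|^2dx$, and $|\widehat{T_x}|^2$ is the density of this energy in frequency. Its supremum is invariant under scaling. If $(T,\Re N,\Im N)$ is a parallel frame, then
\begin{equation}\label{frame}
T_x=\Re(\overline uN),\qquad N_x=-uT,
\end{equation}
and by Hasimoto's transformation (\cite{Ha}) the function $u$ solves the focusing cubic Schr\"odinger equation, up to a phase depending on time.

\smallskip

A corner of the curve corresponds to a Dirac mass of $u$. One corner gives the self-similar solutions of \cite{GRV}. Polygonal lines that become flat at infinity were treated in \cite{BV1}, and their energy was studied in \cite{BV2}. For a line with two equal corners, Banica and Vega proved in \cite{BV3} that $\|\widehat{T_x}(t)\|_\infty\geq c|\log t|$ as $t\to0$, and they extended this to finitely many equal corners. We refer to \cite{BV4} and \cite{DMV} for recent accounts. These arguments use the summability of the amplitudes of the Dirac masses, so they do not apply to closed curves.

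\smallskip

We take as datum the planar regular polygon of length $2\pi$ with $M\geq3$ sides, and we set
$$s=\frac{Mx}{2\pi},\qquad \tau=\frac{M^2t}{\pi},\qquad \alpha^2=-\frac2\pi\log\cos\frac\pi M.$$
We call the time $t$ rational if $\tau$ is rational. These are the times $t_{p,q}=\frac{2\pi}{M^2}\frac pq$. If $\tau=P/Q$ in lowest terms, the free evolution of the Dirac comb is
$$D_\tau(s):=\sum_{k\in\Z}e^{-i\pi k^2\tau+2\pi iks}=\frac1{\sqrt Q}\sum_{\lambda\in\Lambda}d_\lambda\,\delta(s-\lambda),\qquad \Lambda=\frac P2+\frac1Q\Z,$$
where the $d_\lambda$ are normalized Gauss sums, of modulus one. De la Hoz and Vega (\cite{HV1}) deduced from Galilean invariance that the filament at that time should be the following skew polygon. Its frame is constant outside $\Lambda$. Across $\lambda\in\Lambda$ the frame is moved by the time-one flow of \eqref{frame} with $u=\rho_Qd_\lambda$, where
\begin{equation}\label{angle}
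\cos(\rho_Q/2)=\cos^{1/Q}(\pi/M).
\end{equation}
The formula for the angle was justified in \cite{CH}. Simulations, and a theory of weak binormal flows, are in \cite{JS}. In order to speak of all times we shall check that these polygons belong to one solution of \eqref{SM}. Let $\Pi_K$ denote the symmetric Fourier partial sums.

\begin{prop}\label{sol}
There is a map $T\in C(\R;L^2(\R/2\pi\Z;\mathbb S^2))$ which at each rational time is the tangent vector of the above polygon, and which solves \eqref{SM} in the following sense: $T_t=\lim_{K\to\infty}(T\times\Pi_KT_x)_x$, each Fourier mode in $x$ converging as a distribution in $t$.
\end{prop}

Throughout, $T$ is the map given by the explicit formula of Lemma \ref{coef}, and
$$\|\widehat{T_x}(t)\|_\infty=\sup_{k\in\Z}\Big|\frac k{2\pi}\int_0^{2\pi}T(t,x)e^{-ikx}dx\Big|.$$
This norm is invariant under rotations, so at rational times it depends only on the polygons of \cite{HV1}. The computations in \cite[\S5]{HV2}, done for $M=3$, indicate that $\max_p\|\widehat{T_x}(t_{p,q})\|_\infty$ grows like $\log q$. Proving this is the problem left open at the end of the introduction of \cite{BV3}. Our main result solves it.

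\begin{theorem}\label{th}
Let $M\geq3$ and
$$A_M=\alpha^2\|\widehat{T_x}(0)\|_\infty=-\frac{\sqrt2\,M}{\pi^2}\,\sin\frac\pi M\,\log\cos\frac\pi M.$$
The following holds with a constant $C$ depending only on $M$.

{\rm(i)} For every $q\geq3$, the maximum being over the integers $p$ prime to $q$,
$$A_M\log q-C\log\log q\leq\max_p\|\widehat{T_x}(t_{p,q})\|_\infty\leq A_M\log q+C.$$
If $q$ is odd, then moreover $\|\widehat{T_x}(t_{1,q})\|_\infty\geq A_M\log q-C$.

{\rm(ii)} Let $t_*=\frac{\pi}{M^2}\frac PQ$, with $P/Q$ in lowest terms. At every irrational time with $|t-t_*|<\frac\pi{2M^2Q^2}$,
$$\|\widehat{T_x}(t)\|_\infty\geq\frac{\alpha^2}Q\,\|\widehat{T_x}(t_*)\|_\infty\,\log\frac1{|t-t_*|}-C\log2Q.$$
In the same interval the reverse inequality, with $+C\log 2Q$, holds outside a set whose intersection with $(t_*-h,t_*+h)$ has measure at most $C(Qh)^4$ for all $h>0$.

{\rm(iii)} Let $\tau=M^2t/\pi$ be irrational, with convergents $p_k/q_k$. Then
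$$\|\widehat{T_x}(t)\|_\infty<\infty\quad\Longleftrightarrow\quad\sum_k\frac{\log q_{k+1}}{q_k}<\infty.$$
\end{theorem}

For the triangle, $A_3=3\sqrt6\log2/(2\pi^2)=0.25804\ldots$ Part (ii) with $t_*=0$ is the closed-curve version of the main theorem of \cite{BV3}, now with the exact constant. As in that paper, the growth is seen at frequencies $d/2t$, where $d$ is a distance between corners; see \eqref{loc}. Here it recurs at every rational time. The condition in (iii) is Brjuno's. Thus the energy density is bounded at almost every time, while on a residual set of times it is unbounded \emph{at a fixed time}. We do not address uniqueness for \eqref{SM} at this regularity, nor non-regular polygons.

\smallskip

The proof of Theorem \ref{th} is given in \S\ref{sectth}. We first integrate \eqref{frame} explicitly in Fourier variables. This is a periodic analogue of the integration of the one-corner problem in \cite{GRV}. Next, following the idea of \cite{BV2}, \cite{BV3} of using \eqref{frame} twice, we express $\widehat{T_x}$ through an envelope that solves a linear differential equation with jumps. We then compare the envelopes at two neighbouring fractions, and we iterate along the continued fraction of $\tau$. For a fixed mode, the terms $q_k^{-1}\log q_{k+1}$ appear with alternating signs, as they do in the series of Wilton and Davenport (\cite{BT}, \cite{BM}). Brjuno's sum arises because a change of mode allows us to discard the terms of one sign. The equation \eqref{SM} is verified in \S\ref{secteq}.

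\smallskip

Constants depend only on $M$ unless we say otherwise. We write $e(y)=e^{2\pi iy}$, $\langle k\rangle=1+|k|$ and $\|y\|=\operatorname{dist}(y,\Z)$. At a jump, a function is given the mean of its one-sided limits, also when it multiplies a Dirac mass. In particular the sawtooth $B(y)=y-\lfloor y\rfloor-\frac12$ vanishes on $\Z$. Series over $\Z$ are summed symmetrically, and $\delta_y$ is the $1$-periodic Dirac mass at $y$.

\section{Proof of Theorem \ref{th}}\label{sectth}

We work in the variables $(\tau,s)$, and we put
$$\nu=\frac1{2M},\quad\kappa=\frac{\alpha^2}4,\quad\vartheta(\xi)=2\arctan\frac\kappa\xi,\quad\vartheta_l=\vartheta(l+\nu),\quad\zeta_k=e^{i\pi k^2\tau}.$$
If $\tau=P/Q$, then $\zeta_{k+Q}=(-1)^{PQ}\zeta_k$. By \eqref{angle}, $\tan^2(\rho_Q/4)=\tanh(\pi\kappa/Q)$. Euler's product for the sine gives
\begin{equation}\label{euler}
\sum_{l\equiv j\ (Q)}\vartheta_l=2\arctan b_j,\qquad b_j:=\tanh\frac{\pi\kappa}Q\,\cot\frac{\pi(j+\nu)}Q.
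\end{equation}
Since $\tanh\pi\kappa=\tan^2\pi\nu$, the case $Q=1$ reads $\sum_l\vartheta_l=2\pi\nu$.

\subsection{An explicit formula for the tangent vector}

\begin{lemma}\label{explicit}
Let $\tau=P/Q$ and $\gamma=2\sqrt Q\tan(\rho_Q/4)$. There is a constant $c_0$ of modulus one such that the function defined outside $\frac1Q\Z$ by
$$H_\tau(y)=c_0\exp\Big(i\sum_l\vartheta_lB(y-l\tau)\Big)=:\sum_kh_ke(-ky)$$
satisfies
\begin{equation}\label{dual}
2\pi(k+\nu)h_k=\gamma\,\overline{H_\tau(k\tau)}.
\end{equation}
Let $f_k=\overline{\zeta_k}h_k$, $f(s)=\sum_kf_ke((k+\nu)s)$ and $g(s)=f(-s)$. Then
\begin{equation}\label{spin}
T_1+iT_2=f\overline g,\quad T_3=\tfrac12(|g|^2-|f|^2),\quad N=\tfrac i2\big(f^2-g^2,\,-i(f^2+g^2),\,2fg\big)
\end{equation}
is the frame of the polygon at time $\tau$, and $|f|^2+|g|^2=2$.
\end{lemma}

\begin{proof}
Consider the space of functions $H=\sum h_ke(-ky)$ for which $(k+\nu)h_k$ is $Q$-periodic. These are the $1$-periodic functions with $H_y=2\pi i\nu H$ outside $\frac1Q\Z$. Let $\mathcal AH$ be the function with coefficients $\gamma\overline{H(k\tau)}/(2\pi(k+\nu))$. The map $\mathcal A$ is antilinear, it preserves this space, and
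$$(\partial_y-2\pi i\nu)\mathcal AH=-i\gamma\sum_j\overline{h_j}\,\delta_{j\tau},\qquad(\partial_y-2\pi i\nu)\mathcal A^2H=-\frac{i\gamma^2}{2\pi}\sum_j\frac{H(j\tau)}{j+\nu}\,\delta_{j\tau}.$$
We sum over residue classes modulo $Q$. It follows that $\mathcal A^2H=H$ if and only if the one-sided limits at each $j\tau$ satisfy $H^+-H^-=-ib_j(H^++H^-)$, that is $H^+=e^{-2i\arctan b_j}H^-$. By \eqref{euler}, the solutions form the complex line spanned by $\exp(i\sum\vartheta_lB(y-l\tau))$. On this line $\mathcal A$ is an antilinear involution, so it has a fixed point of modulus one. This is \eqref{dual}.

Since $\overline{\zeta_{k-j}}\zeta_j=\overline{\zeta_k}e(kj\tau)$, identity \eqref{dual} is the Fourier form of $f_s=i\gamma D_\tau\overline g$. As $D_\tau$ is even, we also have $g_s=-i\gamma D_\tau\overline f$. Hence $\psi=(f,g)$ is a step function, and at $\lambda\in\Lambda$
\begin{equation}\label{cayley}
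\psi^+-\psi^-=\tan(\rho_Q/4)\,\mathcal J(\psi^++\psi^-),\qquad\mathcal J(f,g):=id_\lambda(\overline g,-\overline f).
\end{equation}
Because $\mathcal J^2=-1$, this means $\psi^+=e^{\rho_Q\mathcal J/2}\psi^-$. This is the time-one flow of $f'=\frac i2u\overline g$, $g'=-\frac i2u\overline f$ with $u=\rho_Qd_\lambda$. That flow preserves $|f|^2+|g|^2$, which equals $2$ by Parseval's identity. Differentiating \eqref{spin} shows that it induces the flow \eqref{frame} on the direct orthonormal frame $(T,\Re N,\Im N)$.
\end{proof}

We treat the horizontal and vertical components together, writing $Z=T\cdot v$ with
$$(\iota,v,c_v)=\big(1,(1,i,0),1\big)\quad\mbox{or}\quad(\iota,v,c_v)=\big(-1,(0,0,i),-i\big),\qquad\beta=(1+\iota)\nu.$$
In both cases $Z(s+1)=e(\beta)Z(s)$ and $Z(-s)=\overline{Z(s)}$. So $Z=\sum Z_ne((n+\beta)s)$ with real $Z_n$, and $Z_0=0$ in the vertical case. In particular $T$ has mean zero. We put $Y_n=(n+\beta)Z_n$. The classes $0,\pm1$ modulo $M$ are distinct, so
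\begin{equation}\label{norm}
\|\widehat{T_x}(t)\|_\infty=M\max\big\{2^{-1/2}\|Y^{\rm hor}(\tau)\|_\infty,\ \|Y^{\rm ver}(\tau)\|_\infty\big\}.
\end{equation}
For integer $\tau$ we have $|f|=1$ and $T_3=0$. For $\tau=0$ we have $T_1+iT_2=e^{i\pi/M}$ on $(0,1)$, and $Y_n^{\rm hor}(0)=\frac1\pi\sin\frac\pi M$ for all $n$.

\begin{lemma}\label{coef}
Let $n+\beta\neq0$, $\xi_l=n-l+\nu$, $\tilde\xi_l=l+\iota\nu$ and $\eta_l=\vartheta(\xi_l)+\vartheta(\tilde\xi_l)$. At rational times
\begin{equation}\label{Zn}
Z_n(\tau)=c_v\int_0^1e^{i\varphi(\tau,y)}dy,\qquad\varphi(\tau,y)=\pi n^2\tau-2\pi ny-\sum_l\eta_lB(y-l\tau).
\end{equation}
This formula extends $T$ to a map in $C(\R;L^2)$ with values in $\mathbb S^2$. For all $\tau$ and $\epsilon\neq0$,
\begin{equation}\label{cont}
|Y_n(\tau)|\leq C\log(2+|n|),\qquad|Y_n(\tau+\epsilon)-Y_n(\tau)|\leq C\langle n\rangle^3|\epsilon|\log(2+|\epsilon|^{-1}).
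\end{equation}
\end{lemma}

\begin{proof}
Since $T_3=1-|f|^2$, the number $Z_n/c_v$ is a Fourier coefficient of $f(s)\overline{f(-\iota s)}$. Thus
$$Z_n/c_v=\sum_lf_{n-l}\overline{f_{\iota l}}=\zeta_n\int_0^1H_\tau(n\tau-y)\overline{H_\tau(\iota y)}\,e(-ny)\,dy,$$
which is \eqref{Zn}. By \eqref{dual} we have $|f_k|\leq C/\langle k\rangle$, and this gives the first bound in \eqref{cont}. The second follows from $|\eta_l|\leq C\langle n\rangle^2\langle l\rangle^{-2}$ and $\int_0^1|B(y-l\epsilon)-B(y)|dy\leq\min\{1,2|l\epsilon|\}$. Together they give the continuous extension to $L^2$, and $|T|=1$ passes to the limit.
\end{proof}

\subsection{An envelope for the Fourier coefficients}

\begin{lemma}\label{env}
For $\tau=P/Q$ there is a $1$-periodic function $\Phi_\tau$ with $\partial_y\Phi_\tau=2\pi i\beta\Phi_\tau$ outside $\frac1Q\Z$, such that the numbers $W_j^\pm(\tau):=\zeta_j\Phi_\tau(j\tau\pm0)$ satisfy
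\begin{equation}\label{jump}
\Re W_j^\pm=Y_j,\qquad W_j^+-W_j^-=-i\omega_jY_j,\qquad\omega_j(\tau)=2\big(e^{\pi\alpha^2/Q}-1\big)\cot\frac{\pi(j+\beta)}Q.
\end{equation}
Here $\omega_j:=0$ if $j+\beta\in Q\Z$. Outside $\frac1Q\Z$,
\begin{equation}\label{Phi}
\Phi_\tau(y)=c_Q\sum_k\frac{e(-ky)}{k+\nu}\,\Gamma_k(\tau),\qquad\Gamma_k(\tau)=\overline{H_\tau(k\tau)}\,H_\tau(\iota(y-k\tau)),
\end{equation}
where $c_Q=c_\infty+O(1/Q)$. Moreover $\|\Phi_\tau\|_\infty\leq C\log2Q$ and $\Phi_{-\tau}(y)=\iota\overline{\Phi_\tau(-y)}$.
\end{lemma}

\begin{proof}
With our convention at jumps, the frame solves \eqref{frame} in the variable $s$ with $u=u_QD_\tau$ and $u_Q=2\sqrt Q\tan(\rho_Q/2)$. Let $L=N\cdot v=\sum L_le((l+\beta)s)$, which is $if^2$ or $-fg$, and define
$$\Phi_\tau(y)=\frac{u_Q}{2\pi i}\sum_l\zeta_lL_le(-ly).$$
The equation $L_s=-uZ$ reads $2\pi i(l+\beta)\zeta_lL_l=-u_Q\sum_je(lj\tau)\overline{\zeta_j}Z_j$. Therefore
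$$(\partial_y-2\pi i\beta)\Phi_\tau=\frac{u_Q^2}{2\pi i}\sum_j\overline{\zeta_j}Z_j\,\delta_{j\tau}.$$
As $Z_s$ is supported in $\Lambda$, the sequence $\overline{\zeta_j}Y_j$ is $Q$-periodic. Summing over residue classes gives the jump relation in \eqref{jump}.

Next, $(\overline N\cdot v)(s)=-\overline{L(-s)}$ and $u$ is even, so $2Z_s(s)=(\overline uL)(s)-\overline{(\overline uL)(-s)}$. The $j$-th coefficient of $\overline uL$ is $u_Q\sum_l\zeta_{j-l}L_l=2\pi i\zeta_j\Phi_\tau(j\tau)$. Hence $Y_j=\Re(\zeta_j\Phi_\tau(j\tau))$. This equals $\Re W_j^\pm$, because $W_j^+-W_j^-$ is imaginary.

To get \eqref{Phi} we expand one factor $f$ of $L$ in its Fourier series, which converges in $L^2$. We use $\zeta_{k+\iota m}\overline{\zeta_k\zeta_m}=e(\iota km\tau)$ and then \eqref{dual}. This gives \eqref{Phi} with $c_Q=\overline{c_v}\,u_Q\gamma/4\pi^2$. The sequence $\Gamma_k$ is $Q$-periodic and bounded by $1$. Summation by parts in each residue class therefore yields
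\begin{equation}\label{tail}
\Big|\sum_{|k|>K}\frac{e(-ky)}{k+\nu}\Gamma_k(\tau)\Big|\leq\frac{CQ}{K\|Qy\|}.
\end{equation}
So \eqref{Phi} holds pointwise. As $|\Phi_\tau|$ is constant between jumps, the choice $K=Q$, $\|Qy\|=\frac12$ bounds $\|\Phi_\tau\|_\infty$. The last identity follows from \eqref{Phi}, since $H_{-\tau}(y)$ is a constant multiple of $\overline{H_\tau(-y)}$.
\end{proof}

\subsection{Comparison of two neighbouring rational times}

In this subsection
$$\tau=\frac PQ,\quad\tau'=\frac{P'}{Q'},\quad Q\leq Q',\quad\epsilon=\tau'-\tau=\pm\frac1{QQ'},\quad a=\frac{Q'}Q,\quad\mu=\sgn(\epsilon)\frac{\alpha^2}Q.$$
It is essential that the errors below do not depend on $Q'$. We start away from the jumps.

\begin{lemma}\label{bulk}
If $\epsilon>0$ and $\|Qy\|,\|Q'y\|\geq\frac18$, then $\Phi_{\tau'}(y)=a^{-i\mu/2}\Phi_\tau(y)+O(Q^{-1/3})$.
\end{lemma}

\begin{proof}
Let $K=Q\lceil\sqrt Q\rceil\leq QQ'$. We first remove the terms $|k|>K$ from \eqref{Phi}. For $\tau$ they are $O(Q^{-1/2})$ by \eqref{tail}. For $\tau'$ the same estimate disposes of $|k|>QQ'$. Summing by parts with step $Q$, we bound the remaining terms by
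$$C\frac QK+C\sum_{K<|k|\leq QQ'}\frac{\Delta_k}{|k|},\qquad\Delta_k=|\Gamma_{k+Q}(\tau')-\Gamma_k(\tau')|.$$
Now $Q\tau'\equiv1/Q'$ modulo $1$. By \eqref{euler} the squares of the jumps of $H_{\tau'}$ have bounded sum, and its derivative is bounded between the jumps. Hence $\sum\Delta_k^2\leq C$ over any $Q'$ consecutive integers. Cauchy--Schwarz on such blocks bounds the last sum by $CK^{-1/2}+CQ'^{-1/2}\log2Q$.

It remains to show that
\begin{equation}\label{goal}
\sum_{|k|\leq K}\langle k\rangle^{-1}\big|\Gamma_k(\tau')-a^{-i\mu/2}\Gamma_k(\tau)\big|\leq CQ^{-1/2}\log2Q.
\end{equation}
Each $\Gamma_k$ is the mean of two exponentials, obtained by replacing $B$ by its left or its right continuous version. So we may fix one of these versions. We split the phase $\sum_l\vartheta_lB(z-l\tau)$ into $|l|\leq K$ and $|l|>K$.

The terms $|l|\leq K$ contribute to \eqref{goal} at most
$$C\log 2K\sum_{z\in\{0,\iota y\}}\ \sum_{0<|m|\leq2K}\frac{|B(z+m\tau')-B(z+m\tau)|}{|m|}.$$
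The numerator is at most $|m|\epsilon$ unless $\|z+m\tau\|\leq|m|Q^{-2}$. The latter forces $|m|\geq Q/8$, and it holds for $O(r)$ values of $m$ in the range $(r-1)Q<|m|\leq rQ$. So the double sum is $O(K/Q^2)=O(Q^{-1/2})$.

For $|l|>K$ we use $\vartheta_l=2\kappa/l+O(l^{-2})$ and pair $l$ with $-l$. The sequence $B(z-l\tau)-B(z+l\tau)$ is $Q$-periodic with mean zero, so at time $\tau$ this part of the phase is $O(Q/K)$. At time $\tau'$ the same argument removes $l>QQ'$, and this part of the phase equals
$$\frac\mu2\sum_{K/Q\leq m<Q'}\frac{C_m}m+O(Q^{-1/2}),\qquad C_m=\sum_{mQ<l\leq(m+1)Q}\big(B(z-l\tau')-B(z+l\tau')\big).$$
The function $B(z)-z$ is nonincreasing, and $\sum_{r=1}^QB(z+r/Q)=B(Qz)$. Therefore
$$B\Big(Qz-\frac ma\Big)-\frac1a\leq\sum_{mQ<l\leq(m+1)Q}B(z-l\tau')\leq B\Big(Qz-\frac{m+1}a\Big)+\frac1a,$$
and similarly for $B(z+l\tau')$. Thus $C_m=O(1)$ always, and
$$C_m=B(Qz-m/a)-B(Qz+m/a)+O(1/a)\quad\mbox{if both }\|Qz\pm m/a\|>1/a.$$
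The terms $m\geq a/32$ contribute $O(\log2Q)$ to $\sum C_m/m$. Terms with $m<a/32$ occur only if $K/Q'<1/32$, and for them there are two cases. If $z=\iota(y-k\tau')$ with $|k|\leq K$, then $\|Qz\|\geq3/32$ and $C_m=O(m/a)$. If $z=k\tau'$, then $\|Qz\|\leq K/Q'$ and $C_m=1+O(m/a)$ as soon as $m\geq K/Q+2$. Hence, for every $a$ and up to $O(Q^{-1/2})$, this part of the phase is $0$ at $\iota(y-k\tau')$ and $\frac\mu2\log a$ at $k\tau'$. This proves \eqref{goal}.
\end{proof}

We now propagate this information with \eqref{jump}.

\begin{prop}\label{ren}
Let $|n|\leq Q/2$ and $l\geq0$ be integers, and suppose that $j=n\pm\sgn(\epsilon)lQ$ satisfies $|j|\leq Q'/2$. Then, with the same choice of sign,
$$W_j^\pm(\tau')=e^{i\pi j^2\epsilon-i\mu\log^+\frac{l+1}{\sqrt a}}\Big(W_j^\pm(\tau)+2i\mu\,Y_j(\tau)\log^+\frac{\sqrt a}{l+1}\Big)+O(Q^{-1/3}).$$
\end{prop}

\begin{proof}
By the last identity of Lemma \ref{env} we may assume $\epsilon>0$. We treat the sign $+$. The sign $-$ leads to the same recursion, with $(n,\beta)$ replaced by $(-n,-\beta)$. Put
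$$j_l=n+lQ,\quad\phi_l=\pi j_l^2\epsilon=\frac\pi a\Big(l+\frac nQ\Big)^2,\quad U_l=e^{i\pi n^2\tau}\Phi_{\tau'}(j_l\tau'+0),\quad W=W_n^+(\tau).$$
Then $W_{j_l}^+(\tau')=(-1)^{PQl}e^{i\phi_l}U_l$ and $W_{j_l}^+(\tau)=(-1)^{PQl}W$. Also $|W|\leq C\log2Q$.

Choose $y=n\tau+\theta/Q$ with $\theta\in[\frac12,\frac78]$ and $\|Q'y\|\geq\frac18$. The points $j_l\tau'\equiv n\tau+j_l\epsilon$ are consecutive points of $\frac1{Q'}\Z$. Let $l_*\geq0$ be the last index with $j_l<\theta Q'$. Then $l_*+1\asymp a$, and the range $l\leq l_*$ covers the statement. Lemma \ref{bulk} gives
\begin{equation}\label{start}
U_{l_*}=a^{-i\mu/2}W+O(Q^{-1/3}).
\end{equation}
For $1\leq l\leq l_*$, \eqref{jump} gives
\begin{equation}\label{rec}
U_{l-1}=e(-\beta/Q')\big(U_l+i\omega_{j_l}(\tau')\,e^{-i\phi_l}\,\Re(e^{i\phi_l}U_l)\big).
\end{equation}
Here $0<(j_l+\beta)/Q'\leq\frac{11}{12}$, so
$$\omega_{j_l}(\tau')=\frac{2\mu}l+O(r_l),\qquad r_l=\frac1Q\Big(\frac1{l^2}+\frac1a\Big),\qquad\sum_{l=1}^{l_*}r_l\leq\frac CQ.$$

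For $l\gtrsim\sqrt a$ the recursion is essentially a rotation. Indeed, $V_l=(l+1)^{i\mu}U_l$ satisfies
$$V_{l-1}=V_l+z_l\overline{V_l}+O(r_l|V_l|),\qquad z_l=i\mu\,l^{2i\mu-1}e^{-2i\phi_l}.$$
By van der Corput's second derivative test, sums of $e^{-2i\phi_l}$ over subintervals of $[1,l_*]$ are $O(\sqrt a)$. Hence $s_l=\sum_{l<k\leq l_*}z_k$ is $O(\mu\sqrt a/(l+1))$. Fix $C_1\geq1$ such that $|s_l|\leq\frac12$ when $l+1\geq C_1\sqrt a$. Let $l_0=\min\{l_*,\lfloor C_1\sqrt a\rfloor\}$, so that $l_0+1\asymp\sqrt a$. For $l_0\leq l<l_*$, summation by parts gives
$$|V_l-V_{l_*}|\leq|s_l||V_{l+1}|+C\sum_{l<k\leq l_*}\big(r_k+\mu\sqrt a\,k^{-2}\big)|V_k|.$$
The coefficients on the right have sum $O(1/Q)$. Gronwall's lemma, applied to $\max_{l\leq k\leq l_*}|V_k|$, gives first $|V_l|\leq C|V_{l_*}|$ and then $V_l=V_{l_*}+O(|V_{l_*}|/Q)$. With \eqref{start} we obtain
$$U_l=\Big(\frac{\sqrt a}{l+1}\Big)^{i\mu}W+O(Q^{-1/3}),\qquad l_0\leq l\leq l_*.$$
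This is the claim in that range. In particular $U_{l_0}=W+O(Q^{-1/3})$.

For $l\leq l_0$ the recursion is essentially a shear. Let $S(\omega)U=U+i\omega\Re U$, and note that $S(\omega)S(\omega')=S(\omega+\omega')$. Since $\phi_l=O(l^2/a)$ for $l\geq1$, \eqref{rec} becomes
$$U_{l-1}=S(\omega_{j_l}(\tau'))U_l+O\Big(\frac l{aQ}|U_l|\Big).$$
Set
$$\Sigma_l=\sum_{l<k\leq l_0}\omega_{j_k}(\tau')=2\mu\log\frac{\sqrt a}{l+1}+O\Big(\frac1Q\Big),\qquad\lambda_l=\log\frac{2(l_0+1)}{l+1},\qquad\tilde U_l=S(-\Sigma_l)U_l.$$
Then $|\tilde U_{l-1}-\tilde U_l|\leq Cl\lambda_l^2|\tilde U_l|/(aQ)$, and $\sum_{k\leq l}k\lambda_k^2\leq Cl^2\lambda_l^2\leq Ca$. Gronwall's lemma yields
\begin{equation}\label{inner}
\tilde U_l=W+O(Q^{-1/3}),\qquad|\tilde U_l-\tilde U_0|\leq C\,\frac{l^2\lambda_l^2}{aQ}\log2Q.
\end{equation}
As $U_l=\tilde U_l+i\Sigma_l\Re\tilde U_l$, it only remains to check that $\Sigma_l(\Re\tilde U_l-Y_n(\tau))=O(Q^{-1/3})$. If $Q'\leq Q^5$, then $\Sigma_l=O(1)$ and \eqref{inner} suffices. If $Q'>Q^5$, we use $\Re\tilde U_0=\Re U_0$ and $Y_n(\tau')=\Re(e^{i\phi_0}U_0)$. By \eqref{inner} and \eqref{cont},
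$$|\Re\tilde U_l-Y_n(\tau)|\leq C\Big(\frac{l^2\lambda_l^2}{aQ}+\frac{\log2a}a\Big)\log2Q+C\,\frac{Q^2\log2Q'}{Q'}.$$
After multiplication by $|\Sigma_l|\leq C\lambda_l/Q$, this is $O(Q^{-1}\log2Q)$.
\end{proof}

\subsection{Iteration along the continued fraction}

Let $\tau$ be real, with convergents $\tau_k=p_k/q_k$, $k\geq0$. There are finitely many if $\tau$ is rational. We have $q_0=1$ and $\epsilon_k:=\tau_{k+1}-\tau_k=(-1)^k/(q_kq_{k+1})$. Since $q_{k+2}\geq2q_k$, we also have $\sum_{r\geq k}q_r^{-1/3}\leq Cq_k^{-1/3}$. Put
$$\sigma_k=\frac{\alpha^2}{q_k}\log\frac{q_{k+1}}{q_k}.$$
We call the step $k$ \emph{long} if $q_{k+1}\geq25q_k^5$, and \emph{short} otherwise. For a short step, $\sigma_k\|\Phi_{\tau_k}\|_\infty=O(q_k^{-1/3})$.

\begin{lemma}\label{steps}
{\rm(a)} For $|n|\leq q_k/2$,
$$W_n^+(\tau_{k+1})=e^{i\pi n^2\epsilon_k}\big(W_n^+(\tau_k)+i(-1)^k\sigma_kY_n(\tau_k)\big)+O(q_k^{-1/3}).$$

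{\rm(b)} $\big|\,\|\Phi_{\tau_{k+1}}\|_\infty-\sigma_k\|Y(\tau_k)\|_\infty\big|\leq\|\Phi_{\tau_k}\|_\infty+Cq_k^{-1/3}$.

{\rm(c)} There is a constant $C_0$ with the following property. If the steps $k,\dots,m-1$ are short, then for every $y$ there is $y'$ with $|y-y'|\leq C_0/q_k$ and $\Phi_{\tau_m}(y+0)=\Phi_{\tau_k}(y'+0)+O(q_k^{-1/3})$.

{\rm(d)} If the step $k$ is long, $|n|\leq q_k/2$ and $\theta\in\R$, then there is $j$ with $|j|\leq\min\{3q_{k+1}^{3/5},q_{k+1}/2\}$ and $W_j^+(\tau_{k+1})=e^{i\theta}W_n^+(\tau_k)+O(q_k^{-1/3})$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{ren} to $\tau_k$ and $\tau_{k+1}$. The case $l=0$ is (a), and (a) gives the lower bound for $\|\Phi_{\tau_{k+1}}\|_\infty$ in (b).

Modulo $1$, any $y\notin q_{k+1}^{-1}\Z$ lies within $1/(2q_k)$ of some $n\tau_k$ with $|n|\leq q_k/2$. Go from $y$ towards $n\tau_{k+1}$. The first point of $q_{k+1}^{-1}\Z$ that we meet is some $j\tau_{k+1}$, and Proposition \ref{ren} gives the limit of $\Phi_{\tau_{k+1}}$ there from the side of $y$. This proves the upper bound in (b). For a short step it gives $\Phi_{\tau_{k+1}}(y)=\Phi_{\tau_k}(n\tau_k\pm0)+O(q_k^{-1/3})$, and (c) follows by iteration.

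For (d), let $l$ run over the even integers in $[\sqrt a,2\sqrt a]$, where $a=q_{k+1}/q_k\geq25q_k^4$. The bounds on $j$ hold, and both logarithms in Proposition \ref{ren} are bounded. The phase $\pi j^2|\epsilon_k|$ comes within $O(a^{-1/2})$ of every point of $[\pi,4\pi]$, so we can match $\theta$.
\end{proof}

At rational times the envelope can be much larger than $Y$. The next lemma shows that at irrational times its size is attained.

\begin{lemma}\label{attain}
If $\tau$ is irrational, then for every $k$
$$\|\Phi_{\tau_k}\|_\infty-C\leq\|Y(\tau)\|_\infty\leq\liminf_{m\to\infty}\|\Phi_{\tau_m}\|_\infty.$$
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{cont} and \eqref{jump}. For the lower bound, take $|n|\leq q_k/2$ with $|W_n^+(\tau_k)|=\|\Phi_{\tau_k}\|_\infty$.

Suppose that there is a long step $r\geq k$, and take the first one. By Lemma \ref{steps} (a) and (d), there is $|j|\leq3q_{r+1}^{3/5}$ with $Y_j(\tau_{r+1})\geq\|\Phi_{\tau_k}\|_\infty-C$. Since $|\tau-\tau_{r+1}|\leq q_{r+1}^{-2}$, \eqref{cont} gives $Y_j(\tau)=Y_j(\tau_{r+1})+O(1)$, as required.

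Suppose now that all the steps $r\geq k$ are short. By (b), $\|\Phi_{\tau_r}\|_\infty$ is bounded in $r$. By (a), $\Phi_{\tau_r}(n\tau_r+0)$ tends to a limit $z$ with $|z|\geq\|\Phi_{\tau_k}\|_\infty-C$. The interval $n\tau_r+(0,5C_0/q_r)$ contains, modulo $1$, at most $5C_0$ points $j\tau_r$ with $-q_r/2<j\leq q_r/2$. For large $r$ they satisfy $0<\|(j-n)\tau\|\leq C/q_r$, so $|j|\to\infty$ with $r$. As $|\omega_j|\leq C/\langle j\rangle$, we get $\Phi_{\tau_r}=z+o(1)$ on this interval as $r\to\infty$.

By Weyl's theorem, the sequence $(j\tau,j^2\tau/2)$ is dense modulo $\Z^2$. Given $r$, choose $j$ with
$$j\tau\in n\tau_r+(2C_0/q_r,3C_0/q_r)+\Z,\qquad\Re(e^{i\pi j^2\tau}z)\geq|z|-1.$$
By (c), for all large $m$ we have $\Phi_{\tau_m}(j\tau_m+0)=z+o(1)$, with an error that is small when $r$ is large. Thus $Y_j(\tau)=\lim_mY_j(\tau_m)\geq|z|-2$ for large $r$.
\end{proof}

\subsection{Proof of the logarithmic growth}

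We begin with (ii). Let $\tau$ be irrational with $|\tau-P/Q|<1/(2Q^2)$. By Legendre's theorem, $P/Q$ is a convergent $\tau_k$. Also $\frac12<Qq_{k+1}|\tau-\tau_k|<1$. Lemma \ref{steps} (b) then gives, for each component,
$$\|\Phi_{\tau_{k+1}}\|_\infty=\frac{\alpha^2}Q\|Y(\tau_k)\|_\infty\log\frac1{|t-t_*|}+O(\log2Q).$$
The lower bound follows from Lemma \ref{attain} and \eqref{norm}. If all the steps after $k$ are short, then $\|\Phi_{\tau_m}\|_\infty\leq\|\Phi_{\tau_{k+1}}\|_\infty+C$ for $m>k$, and the same lemma gives the upper bound. Otherwise $|\tau-p/q|<q^{-6}$ for some fraction with $q\geq q_{k+1}\geq c/(Q|t-t_*|)$. The times with this property and $|t-t_*|<h$ have measure $O(\sum_{q\geq c/(Qh)}q^{-5})=O((Qh)^4)$. This proves (ii).

\smallskip

For the upper bound in (i) we claim that, when $\tau=P/Q$,
\begin{equation}\label{crude}
\|\widehat{T_x}(t)\|_\infty\leq Q\|\widehat{T_x}(0)\|_\infty.
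\end{equation}
The function $Z$ has $Q$ jumps per unit length, each of size at most $2\sin(\rho_Q/2)$. So $|Y_j|\leq\frac Q\pi\sin(\rho_Q/2)$. By \eqref{norm} this settles the horizontal component.

For the vertical component let $c=\cos(\pi/M)\geq\frac12$. If $Q\geq3$, then
$$2\sin^2(\rho_Q/2)\leq2(1-c^{2/3})\leq1-c^2,$$
because $1+c^{2/3}+c^{4/3}\geq2$, and this is enough. If $Q=1$, then $T_3=0$. If $Q=2$, write $(T_1+iT_2,T_3)=(re^{i\phi},z)$ on $(0,\frac12)$. The symmetries of $Z$ and the angles at $0$ and $\frac12$ give $r^2\cos^2\phi=r^2\cos^2(\frac\pi M-\phi)=c$. Adding these, $2c\leq r^2(1+c)$. Hence $2z^2\leq2\frac{1-c}{1+c}\leq1-c^2$, while $|Y_j|\leq\frac2\pi|z|$. This proves \eqref{crude}.

We now sum Lemma \ref{steps} (b) along the convergents of $2p/q$, and we use \eqref{norm} and \eqref{crude}:
$$\|\widehat{T_x}(t_{p,q})\|_\infty\leq C+\|\widehat{T_x}(0)\|_\infty\sum_kq_k\sigma_k\leq C+A_M\log q.$$

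\smallskip

For the lower bounds in (i) we locate the growing horizontal modes. Let $\tau\in(0,\frac12)$ be rational, and suppose that all its steps $k\geq1$ are short. Apply Lemma \ref{steps} (c) from $\tau_1=1/q_1$ to $\tau$. Then apply Proposition \ref{ren} to $0$ and $\tau_1$, with $l=O(1)$. We get
$$\Phi_\tau(y+0)=i\alpha^2Y_0(0)\log(1/\tau)+O(1)\qquad\mbox{for }|y|\leq\tau.$$
Let $r,j$ be integers with $|j-r/\tau|\leq1$. Since $j^2\tau=2jr-r^2/\tau+(j\tau-r)^2/\tau$, we have $\zeta_j=e^{-i\pi r^2/\tau}+O(\tau)$. Therefore, uniformly in $r$,
\begin{equation}\label{loc}
|\widehat{T_x}(t,Mj+1)|=A_M\Big|\sin\frac{\pi r^2}\tau\Big|\log\frac1\tau+O(1).
\end{equation}
This applies to $\tau=2p/q$ when $q$ is large and $1\leq p\leq2\log^2q$, because then $q\leq q_1^5$. If $q$ is odd, we take $p=r=1$ and the sine is $\pm1$.

For a general large $q$, choose a prime $p\in[\log^2q,2\log^2q]$ that does not divide $q$. This is possible since the interval contains more than $\log q/\log2$ primes. By the P\'olya--Vinogradov inequality (\cite{IK}), every interval of length $C\sqrt p\log p$ contains both quadratic residues and non-residues modulo $p$. So there is $m$ such that $m^2q$ is within $C\sqrt p\log p$ of $p/4$ modulo $p$. With $r=2m$, the sine in \eqref{loc} is
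$$\sin\frac{2\pi m^2q}p\geq1-\frac{C\log^2p}p\geq1-\frac C{\log q}.$$
As $\log(1/\tau)\geq\log q-C\log\log q$, part (i) follows.

\subsection{Bounded and unbounded times}

The series $\sum q_k^{-1}\log q_k$ always converges, so the condition in (iii) is $\sum\sigma_k<\infty$. By Lemma \ref{steps} (b),
$$\|\Phi_{\tau_{k+1}}\|_\infty\leq(1+\sigma_k)\|\Phi_{\tau_k}\|_\infty+Cq_k^{-1/3}.$$
Lemma \ref{attain} then gives $\|\widehat{T_x}(t)\|_\infty\leq C\prod_k(1+\sigma_k)$, and the condition is sufficient.

Conversely, suppose that $\sum\sigma_k=\infty$ and $\|\widehat{T_x}(t)\|_\infty<\infty$. Since $T(t)$ has modulus one and mean zero, it is not constant. Fix a component and an index $n$ with $Y_n(\tau)\neq0$. By Lemma \ref{attain}, $R=1+\sup_k\|\Phi_{\tau_k}\|_\infty$ is finite. The sum of the $\sigma_k$ over short steps converges. Hence there is a set $\mathcal K$ of long steps, all of the same parity, with $\sum_{k\in\mathcal K}\sigma_k=\infty$.

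Take $k_0$ large and $n_{k_0}=n$. We define $n_k$ inductively, with $|n_k|\leq\min\{3q_k^{3/5},q_k/2\}$. If the step $k$ is long and $k\notin\mathcal K$, let $n_{k+1}$ be the index given by Lemma \ref{steps} (d) with $\theta=0$. Otherwise let $n_{k+1}=n_k$ and use Lemma \ref{steps} (a), noting that $n_k^2|\epsilon_k|\leq9q_k^{-4/5}$. The numbers $w_k=W_{n_k}^+(\tau_k)$ satisfy $|w_k|\leq R$ and
$$w_{k+1}=w_k+i(-1)^k\mathbf 1_{\mathcal K}(k)\,\sigma_k\Re w_k+O(Rq_k^{-1/3}).$$
If $k_0$ is large enough, taking real parts gives $|\Re w_k-Y_n(\tau)|\leq\frac12|Y_n(\tau)|$ for all $k\geq k_0$. Up to summable errors, the increments of $\Im w_k$ then have one sign and a divergent sum. This contradicts $|w_k|\leq R$, and Theorem \ref{th} is proved.

\section{The Schr\"odinger map equation}\label{secteq}

In view of Lemmas \ref{explicit} and \ref{coef}, only the equation remains to be checked in Proposition \ref{sol}. Fix a component and $n$ with $n+\beta\neq0$. The other modes vanish on both sides. In this section constants may depend on $n$.

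Let $\Pi_K$ retain the $s$-frequencies in $[-K,K]$, and let $\mathcal P_K(\tau)$ be the coefficient of $e((n+\beta)s)$ in $(T\times\Pi_KT_s)\cdot v$. Equation \eqref{SM} reads $4\pi T_\tau=(T\times T_s)_s$, so we must show that
\begin{equation}\label{weak}
\tfrac i2(n+\beta)\mathcal P_K\longrightarrow\partial_\tau Z_n\quad\mbox{in }\mathcal D'(\R).
\end{equation}
Note that $\mathcal P_K$ is a finite linear combination of sums of $Y_j\tilde Z_{d\pm j}$ over $|j|\leq K+O(1)$. Here $d$ is fixed, and $Y$, $\tilde Z$ belong to either component. By \eqref{cont}, $|\mathcal P_K|\leq C\log^3K$.

\subsection{Differentiation of the explicit formula}

Let $\varphi_K$ be the phase in \eqref{Zn} truncated to $|l|\leq K$, and let $I_K=\int_0^1e^{i\varphi_K}dy$. The function $I_K$ is Lipschitz. Since $Z_n$ is real, $Z_n^K:=\overline{c_vI_K}$ tends to $Z_n$ uniformly. For irrational $\tau$, the function $e^{i\varphi_K}$ jumps at $y=l\tau$ by $J_l=2i\sin(\eta_l/2)e^{i\varphi_K(\tau,l\tau)}$. Differentiating in $y$ and in $\tau$ gives, with sums over $|l|\leq K$,
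$$\sum J_l=i\Big(2\pi n+\sum\eta_l\Big)I_K,\qquad\partial_\tau I_K=i\Big(\pi n^2+\sum l\eta_l\Big)I_K-\sum lJ_l.$$
Recall that $\sum\vartheta_l=2\pi\nu$, and note that $\xi\vartheta(\xi)-2\kappa$ is even and $O(\xi^{-2})$. It follows that $\sum\eta_l\to2\pi\beta$ and $\sum l\eta_l\to2\pi n\nu$. As $\xi_l-\tilde\xi_l=n+2\nu-\beta-2l$ and $(n+2\nu-\beta)(n+\beta)=n(n+2\nu)$, we obtain, uniformly in $\tau$,
\begin{equation}\label{dI}
\partial_\tau I_K=\frac12\sum_{|l|\leq K}(\xi_l-\tilde\xi_l)J_l+o(1).
\end{equation}
In particular $|\partial_\tau I_K|\leq C\log K$.

Call an irrational $\tau$ \emph{good} if $q_{k+1}\leq q_k^2$ whenever $q_{k+1}\geq K^{1/2}$. In a unit interval the other points have measure at most $C\sum_q\min\{q^{-2},K^{-1/2}\}\leq CK^{-1/4}$. By the two logarithmic bounds above, \eqref{weak} will follow from
\begin{equation}\label{good}
\partial_\tau Z_n^K=\tfrac i2(n+\beta)\mathcal P_K+o(1)\quad\mbox{uniformly for good }\tau.
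\end{equation}

\subsection{Reduction to a rational time}

A good $\tau$ has a convergent with denominator $r\in[K^{1/4},K^{1/2}]$, and a later convergent $\tau'=P/Q$ with $K^4\leq Q\leq K^8$. Let $G$ be $1$-periodic, and let $\|G\|_{BV}$ be its supremum plus its variation. Over any $r$ consecutive integers,
$$\sum G(j\tau')=r\int_0^1G+O(\|G\|_{BV}),\qquad\sum e(j^2\tau')G(j\tau')=O(r^{2/3}\|G\|_{BV}).$$
The first estimate is Koksma's inequality (\cite{KN}). For the second, let $G_r$ be the Fej\'er mean of $G$ of order $r$. The first estimate, applied to $|G-G_r|$, lets us replace $G$ by $G_r$ with an error $O(\|G\|_{BV}\log r)$. The Fourier coefficients of $G_r$ have $\ell^1$ norm $O(\|G\|_{BV}\log r)$. We conclude with Weyl's inequality $|\sum e(j^2\tau'+j\theta)|\leq C\sqrt r\log r$, which is uniform in $\theta$ (\cite{IK}).

We use these estimates for $K<|j|\leq KQ$, and $Q$-periodicity beyond. The means cancel between $j$ and $-j$. For $b\in\{0,1\}$ this gives
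\begin{equation}\label{equi}
\Big|\sum_{|j|>K}\frac{e(bj^2\tau')G(j\tau')}j\Big|\leq C\|G\|_{BV}K^{-1/12}\log K.
\end{equation}

By Lemma \ref{env}, at time $\tau'$ we can write $Y_j\tilde Y_{d\pm j}=\Re\big(G_1(j\tau')+e(j^2\tau')G_2(j\tau')\big)$ with $\|G_i\|_{BV}\leq C\log^3Q$. So \eqref{cont} and \eqref{equi} give
\begin{equation}\label{PK}
\mathcal P_K(\tau)=\mathcal P_K(\tau')+o(1)=\mathcal P_\infty(\tau')+o(1).
\end{equation}
By Dirichlet's theorem on Fourier series, $\mathcal P_\infty(\tau')$ is the coefficient of $e((n+\beta)s)$ in the measure with mass $(T^-\times T^+)\cdot v$ at each corner.

Still at time $\tau'$, let $\mathcal C=\sum_l(\xi_l-\tilde\xi_l)f_{n-l}\overline{f_{\iota l}}$. By \eqref{dual},
\begin{equation}\label{ff}
\iota\,\overline{f_{n-l}}f_{\iota l}=\frac{\gamma^2\zeta_n}{4\pi^2\xi_l\tilde\xi_l}\,e(-nl\tau')\,H_{\tau'}((n-l)\tau')\,\overline{H_{\tau'}(\iota l\tau')}.
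\end{equation}
Since $\|H_{\tau'}\|_{BV}\leq C\log Q$, \eqref{equi} shows that the terms $|l|>K$ contribute $o(1)$ to $\mathcal C$. For $|l|\leq K$ we use the following facts. First, $\gamma^2=4\pi\kappa+O(1/Q)$. Second, averaging the one-sided limits gives $|H_{\tau'}(k\tau')|=\cos(\vartheta_k/2)+O(1/Q)$ for $|k|\leq Q/2$. Third,
$$\sin\frac{\eta_l}2=\frac{\kappa(n+\beta)}{\xi_l\tilde\xi_l}\cos\frac{\vartheta(\xi_l)}2\cos\frac{\vartheta(\tilde\xi_l)}2.$$
Finally, $\varphi(\tau',l\tau')=\varphi_K(\tau,l\tau)+O(1/K)$, because no fraction with denominator at most $2K$ lies between $\tau$ and $\tau'$. Inserting these in \eqref{ff}, we get
$$J_l=2\pi i(n+\beta)\,\iota\,\overline{f_{n-l}}f_{\iota l}+O(K^{-1}\langle l\rangle^{-2}).$$
As $\iota\overline{c_v}=c_v$, \eqref{dI} becomes
\begin{equation}\label{dZ}
\partial_\tau Z_n^K=-\pi i(n+\beta)\,c_v\,\mathcal C+o(1).
\end{equation}

It remains to identify $\mathcal C$. With $\tilde f(s)=\overline{f(-\iota s)}$, the number $2\pi i\,\mathcal C$ is the coefficient of $e((n+\beta)s)$ in the measure $f_s\tilde f-f\tilde f_s$. At a corner $\lambda$, the mean of $\psi^\pm$ is $\cos(\rho_Q/4)\psi^0$, where $\psi^0=e^{\rho_Q\mathcal J/4}\psi^-$. Let $N^0$ be the normal vector that \eqref{spin} associates with $\psi^0$. By \eqref{cayley}, the mass of $c_v(f_s\tilde f-f\tilde f_s)$ at $\lambda$ is
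$$-2i\sin(\rho_Q/2)\,\Im(\overline{d_\lambda}N^0)\cdot v=\frac{-i}{\cos(\rho_Q/2)}\,(T^-\times T^+)\cdot v.$$
Hence $2\pi c_v\,\mathcal C=-(1+O(1/Q))\mathcal P_\infty(\tau')$. Together with \eqref{PK} and \eqref{dZ} this gives \eqref{good}, and Proposition \ref{sol} is proved.

\end{document}
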